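\documentclass[aps,pre,onecolumn,amsmath,amssymb]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\gl}{\mathfrak{gl}}

\begin{document}
\title{Laminar hetero-chaotic saddles in networks of chaotic oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Numerical work of Kato, Kobayashi, Saiki and Yorke indicates that the phase synchronized (laminar) state of two chaotic oscillators is organized by a chaotic saddle whose periodic orbits have different numbers of unstable directions. We prove that such saddles exist for any number $n$ of weakly coupled non-identical oscillators. Periodic orbits of each of $n$ consecutive unstable dimensions are dense in the saddle. If the frequency intervals of the oscillators overlap, the saddle typically exists for every small positive coupling. If they have no common point, no trajectory is locked. For oscillators with hyperbolic attractors, the saddle is a proper subset of a chaotic attractor. We verify the hypotheses for horseshoes of Lorenz systems on any connected network, and reduce them to a comparison of two periods for R\"ossler systems. For two phase-coherent oscillators we obtain the saddle on the whole parameter interval between the first locked orbit and the crisis.
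\end{abstract}
\maketitle

\section*{I. Introduction}

Coupled chaotic oscillators often alternate between laminar episodes, during which their phases are locked, and phase slips~\cite{eyelet,pazo}. Kato, Kobayashi, Saiki and Yorke~\cite{kato} proposed that the laminar state $L$ of an intermittent system is organized by a chaotic saddle $S$, a non-attracting chaotic set properly contained in the attractor $X$. They reported that $S$ is hetero-chaotic~\cite{ssy}, meaning that periodic orbits with different numbers of unstable directions are each dense in it. They also reported that $S$ survives where laminar episodes are no longer seen.

Their evidence is numerical. They computed $S$ at two parameter values for a shell model and at two for a pair of R\"ossler oscillators, and they inferred the periodic orbits from finite-time Lyapunov exponents. Such exponents can change sign even on a hyperbolic set, so the inference needs a proof.

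We prove this picture for phase synchronization at weak coupling and extend it in three directions. First, we treat any number of oscillators, obtain every unstable dimension that the phase directions allow, and show that the result survives perturbations of the equations. Second, we give a criterion, sharp up to a null set of oscillator speeds, for the saddle to persist down to zero coupling. Third, we show that intermittent phase slips of phase-coherent oscillators force hetero-chaos, with no genericity assumption on the coupling.

The description of phase synchronization by the locking of individual periodic orbits is due to Refs.~\cite{eyelet,pazo}. In that setting Chigarev, Kazakov and Pikovsky~\cite{ckp} found a heterodimensional cycle numerically for a driven circle map. Lai and Grebogi~\cite{lai} argued that weak coupling of identical chaotic systems makes the unstable dimension vary. Stable locking was constructed rigorously for a model flow in Ref.~\cite{dgg}. Varying unstable dimension has been proved for piecewise linear maps~\cite{sty}, for suitable perturbations of time-one maps and skew products~\cite{bd,gi}, and for suitable periodic forcings of Lorenz-like flows~\cite{lt}. Closest in method are Nassiri and Pujals~\cite{np} and Paradela~\cite{paradela}, who obtain robustly transitive sets near products of symplectic maps, in the latter case for generic perturbations. To our knowledge, no earlier theorem gives a phase-locked hetero-chaotic set for a prescribed coupling of chaotic flows.

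Our proof turns the stagger-and-step method~\cite{sweet} into an exact construction. It uses the blender idea~\cite{bd,np}, the steering of derivatives~\cite{bbd}, and Lie brackets as in control theory (compare~\cite{paradela}).

Section II states the results for networks. Section III applies them to the Lorenz and R\"ossler models, and Section IV treats intermittent slips. Section V gives a summary and the limitations. The three theorems are proved in the Appendix.

\section*{II. Networks of non-identical chaotic oscillators}

This section states when a laminar hetero-chaotic saddle exists at arbitrarily weak coupling. The model is the smooth system
\begin{equation}\label{eq:net}
\dot x_i=F_i(x_i)+\eps\,G_i(x_1,\dots,x_n),\qquad x_i\in\R^{d_i},\quad i=1,\dots,n,
\end{equation}
with $n\ge2$ and no symmetry.

We assume that the flow $\varphi_i^t$ of $F_i$ has a \emph{basic set} $\Lambda_i$. This is a compact, locally maximal, transitive hyperbolic set with no equilibrium and more than one orbit. Horseshoes and hyperbolic chaotic attractors are examples, and we use their standard properties freely~\cite{fh}.

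A \emph{phase} is a smooth function $\phi_i$ near $\Lambda_i$, with values in $\R/2\pi\Z$, that increases along orbits and has a topologically mixing return map on $\Lambda_i\cap\{\phi_i=0\}$. Any global cross-section of $\Lambda_i$ gives a phase, after passing to a mixing component. We fix one phase for each oscillator. The averages of $\dot\phi_i$ over invariant probability measures on $\Lambda_i$ form the \emph{frequency interval} $I_i$.

Put $\Lambda=\prod_i\Lambda_i$ and $m=n-1$, and let $u$ be the total number of unstable directions of the $\Lambda_i$. Let $X$ be the maximal invariant set of Eq.~\eqref{eq:net} in a fixed small neighborhood of $\Lambda$. If every $\Lambda_i$ is an attractor, then $X$ is attracting for small $\eps$.

The lifted phase differences are $\psi=(\hat\phi_i-\hat\phi_n)_{i<n}\in\R^m$. We define the \emph{laminar set} $L_B$ as the union of the trajectories in $X$ that have a lift with $|\psi(t)|\le B$ for all $t\in\R$. Imposing the bound only for $|t|\le T$ corresponds to the trimming of Ref.~\cite{kato}, and these compact sets decrease to $L_B$ as $T\to\infty$.

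We call a compact invariant subset of $X$ \emph{fully hetero-chaotic} if it has a dense forward trajectory and, for each $k=0,\dots,m$, its hyperbolic periodic orbits with exactly $u+k$ unstable directions are dense in it. No other number of unstable directions occurs in $X$ (Appendix I). If $X$ and $S\subsetneq X$ are both fully hetero-chaotic, then a dense trajectory of $X$ approaches $S$ and leaves it infinitely often. Thus $S$ is a chaotic saddle.

Let $Z_i$ be the covector field on $\Lambda_i$ that annihilates the stable and unstable directions and satisfies $Z_iF_i=1$. It is the phase response of T\"onjes and Kori~\cite{tk}. It is H\"older continuous and obeys $\dot Z_i=-Z_i\,DF_i$. With $\partial_j$ the derivative along $F_j$, define on $\Lambda$
\[
g_i=Z_iG_i,\qquad b_i=g_i-g_n,\qquad J=(\partial_jb_i)_{i,j<n}.
\]
We use two conditions on the uncoupled flow.
\begin{itemize}
\item[(H1)] There are a number $\Omega$ and closed orbits $\gamma_i^\pm\subset\Lambda_i$, with periods $T_i^\pm$ and coprime numbers of turns $q_i^+,q_i^-$, such that $2\pi q_i^-/T_i^-<\Omega<2\pi q_i^+/T_i^+$. The $n$ numbers $1/\ell_i$, where $\ell_i=q_i^+T_i^--q_i^-T_i^+$, are rationally independent.
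\item[(H2)] The convex cone generated by the averages $\int J\,d\mu$, over invariant probability measures $\mu$ on $\Lambda$, contains a linear subspace $V$ that generates the Lie algebra $\gl(m,\R)$.
\end{itemize}
For two oscillators, (H2) says only that $J$ has a positive average and a negative average.

\begin{theorem}\label{th:main}
Assume (H1) and (H2). There are $\eps_0,B_0>0$ such that the following holds for every $0<\eps<\eps_0$. The set $X$ is fully hetero-chaotic, and for every $B\ge B_0$ there is a fully hetero-chaotic saddle $S$ with
\[
L_B\subset S\subset L_{B+B_0}\subsetneq X .
\]
The same $\eps_0$ and $B_0$ serve all systems in a $C^\infty$ neighborhood of $(F,G)$.

If instead $\bigcap_iI_i=\emptyset$, then for small $\eps$ every $L_B$ is empty.
\end{theorem}

The conditions can be verified when the oscillators run at speeds $\omega_i>0$ and are coupled diffusively through scalar signals $Y_i$:
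\begin{equation}\label{eq:diff}
\dot x_i=\omega_iF_i(x_i)+\eps\,P_i(x_i)\sum_jc_{ij}\bigl(Y_j(x_j)-Y_i(x_i)\bigr).
\end{equation}
The network is \emph{connected} if the edges with $c_{ij}c_{ji}\ne0$ connect all oscillators. Put $R_i=Z_iP_i$, and let a prime denote the derivative along $F_i$. Here $Z_i$, $I_i$ and $\varphi_i^t$ refer to unit speed. The next two conditions concern one oscillator at a time.
\begin{itemize}
\item[(N1)] The functions $R_i''$ and $Y_i'$ are linearly independent on $\Lambda_i$.
\item[(N2)] For every $T>0$, neither $R_i$ nor $Y_i$ is invariant under $\varphi_i^T$ on $\Lambda_i$.
\end{itemize}
If the flow on $\Lambda_i$ is mixing, continuous $\varphi_i^T$-invariant functions are constant, so (N1) implies (N2). The choice $P_i=\beta F_i$ makes $R_i$ an arbitrary smooth function $\beta$. Hence every mixing hyperbolic attractor with a phase provides examples.

\begin{theorem}\label{th:diff}
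Let the network \eqref{eq:diff} be connected, and let every oscillator satisfy (N1) and (N2). Let $\mathcal W$ be the set of speeds $\omega$ for which the intervals $\omega_iI_i$ have a common interior point. Then the existence statement of Theorem~\ref{th:main} holds for all $\omega$ in an open subset of $\mathcal W$ of full Lebesgue measure.
\end{theorem}

\section*{III. Coupled Lorenz and R\"ossler models}

This section checks (N1) and (N2) for coupling through the $x$ variable, as in Ref.~\cite{kato}. Thus $P=e_1$ and $Y=x$. The Lorenz convection model and the R\"ossler model are
\begin{align*}
F&=\bigl(10(y-x),\ 28x-y-xz,\ xy-\tfrac83z\bigr),\\
F&=\bigl(-y-z,\ x+ay,\ f+z(x-c)\bigr),\qquad a,f,c>0,\quad c^2>4af .
\end{align*}
The response $Z$ is not known explicitly, but (N1) can be decided at an equilibrium.

\begin{lemma}\label{lem:eq}
Let $F$ be analytic on $\R^3$. Suppose that at some equilibrium the Jacobian $A$ satisfies $\det A\neq0$ and $\det(e_1,Ae_1,A^2e_1)\ne0$. Then (N1) holds on every basic set of $F$.
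\end{lemma}

\begin{proof}
First, an analytic function that vanishes on a basic set vanishes identically. Indeed, let $\gamma$ be a closed orbit of the set. The strong unstable curve of each $p\in\gamma$ is analytic and contains points of the set accumulating at $p$. So the function vanishes on $W^u(\gamma)$. By the inclination lemma, every line through $p$ transverse to $W^u_{\rm loc}(\gamma)$ meets $W^u(\gamma)$ in points accumulating at $p$. The function therefore vanishes on all these lines, which cover an open set.

Since $A$ is invertible, $Y'$ is not identically zero, so it is not identically zero on the basic set. If (N1) fails, then $R''=CY'$ there, and transitivity gives $R'=Cx+C_1$. Define $W_0=e_1$ and $W_{k+1}=DW_k\,F-DF\,W_k$. Then $R^{(k)}=ZW_k$. Hence for $k=1,2,3$, the function $ZW_k$ agrees on the basic set with a function $f_k$ analytic on $\R^3$. Also $ZF=1$.

The $4\times4$ determinant with rows $(W_k,f_k)$ and $(F,1)$ thus vanishes on the basic set, and so everywhere. At the equilibrium $W_k=(-A)^ke_1$, and the determinant equals $\det A\cdot\det(e_1,Ae_1,A^2e_1)\neq0$. This is a contradiction.
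\end{proof}

\begin{corollary}
Couple $n\ge2$ copies of one of the following oscillators on any connected network \eqref{eq:diff}:
\begin{itemize}
\item[(a)] the Lorenz model;
\item[(b)] a R\"ossler model with a horseshoe that contains two closed orbits of different frequencies.
\end{itemize}
For an open set of speeds of full measure in a neighborhood of $(1,\dots,1)$, and all small $\eps>0$, there is a phase-locked chaotic saddle in which the periodic orbits with $n,n+1,\dots,2n-1$ unstable directions are each dense.
\end{corollary}

\begin{proof}
Here $u=n$. By Theorem~\ref{th:diff} we need (N1), (N2) and a frequency interval with nonempty interior.

(a) At the equilibria with $x^2=72$, the determinants in Lemma~\ref{lem:eq} are $-1440$ and $214x/3$. So (N1) holds.

Building on Tucker~\cite{tucker}, Ara\'ujo, Melbourne and Varandas~\cite[Sec.~3]{amv} showed that the Lorenz attractor contains a horseshoe on which the range of the temporal distortion function has positive lower box dimension. Enlarge it to a basic set~\cite{anosov}. A non-mixing basic set is a suspension with constant return time, for which that range is countable. So this basic set is mixing, and (N2) holds. If its frequency interval were a point, Liv\v sic's theorem would make it a constant-time suspension. So the interval has interior.

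(b) The equilibria are $(az,-z,z)$ with $az^2-cz+f=0$ and $z>0$. The two determinants are $\pm\sqrt{c^2-4af}$ and $-f-az$. So (N1) holds.

For (N2), take a non-periodic trajectory in the horseshoe. Suppose $x$ is $T$-periodic along it. Then so is $y$, the unique bounded solution of $\dot y=x+ay$, and so is $z=-\dot x-y$. This is impossible.

Next write $Z=(\xi,\eta,\zeta)$, so that $R=\xi$, and put $w=z\zeta$. The equation for $Z$ gives
\[
\dot\xi=-\eta-w,\qquad \dot\eta=\xi-a\eta,\qquad \dot w=f\zeta+z\xi .
\]
Suppose $\xi$ is $T$-periodic. Then so are $\eta$ and $w$. Moreover $\xi\not\equiv0$, since otherwise $Z=0$. The last equation gives $\xi z^2-\dot wz+fw=0$. Where $\xi(t)\ne0$, two of $z(t),z(t+T),z(t+2T)$ therefore coincide. By analyticity $z$ is $2T$-periodic. Then so are $x=c+(\dot z-f)/z$ and $y=-\dot x-z$, which is impossible.
\end{proof}

For $(a,f,c)=(0.2,0.2,5.7)$, a hyperbolic horseshoe of the second return map is known by computer-assisted proof~\cite{capd}. Its two simplest closed orbits make one and two turns, and their tabulated periods are about $5.8811$ and $11.7586$~\cite{chaosbook}. Since $2\times5.8811=11.7622$, the frequencies differ. These periods are floating-point values, so we keep the comparison as a hypothesis in (b). Part (a) needs no such input.

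\section*{IV. Intermittent phase slips in a phase-coherent model}

This section treats the regime next to the crisis, in which the detuning, the spread of frequencies and the coupling have the same order. Let $n=2$ in Eq.~\eqref{eq:net}, and let $\dot\phi_i=1$ near $\Lambda_i$ at $\eps=0$. All three effects are then contained in $\eps G$, and $\dot\psi=\eps b$ with $b=d\phi_1\,G_1-d\phi_2\,G_2$.

Let $\gamma$ be a closed orbit of the uncoupled pair with $\psi=0$. Advance its first component by the phase $\psi$, and let $\Gamma_\gamma(\psi)$ be the average of $b$ over the resulting orbit. We say that $\gamma$ \emph{locks} if $\Gamma_\gamma$ takes both signs, and that it \emph{slips} if $\Gamma_\gamma>0$ everywhere. Their coexistence is the mechanism for intermittency described in Refs.~\cite{eyelet,pazo}.

\begin{theorem}\label{th:slip}
Suppose that a closed orbit $\gamma_+$ slips and another, $\gamma_-$, locks. Let $I$ be a component of $\{\psi\in\R:\Gamma_{\gamma_-}(\psi)<0\}$, and let $I_0\subset I$ be a compact interval. For all small $\eps>0$, the set $X$ is fully hetero-chaotic and contains a fully hetero-chaotic saddle $S\subsetneq X$. Every trajectory of $X$ with $\psi\in I_0$ at all times lies in $S$, and $\psi\in I$ throughout $S$.
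\end{theorem}

The interval $I$ is shorter than $2\pi$, so no slip occurs on $S$. For sinusoidal coupling the theorem gives the exact parameter range. Let
\[
\dot\psi=\eps\bigl(\Delta_1(x_1)-\Delta_2(x_2)-K\sin\psi\bigr),\qquad K>0 .
\]
Suppose the invariant averages of $\Delta_1-\Delta_2$ fill $[\Delta_-,\Delta_+]$, with $0<\Delta_-<\Delta_+$. Then $\Gamma_\gamma=\Delta_\gamma-K\sin\psi$, and the constants $\Delta_\gamma$ are dense in this interval. The saddle therefore exists at small $\eps$ for every
\[
\Delta_-<K<\Delta_+ .
\]
Both ends are sharp. Over a suitable fixed time, all averages of $\Delta_1-\Delta_2$ on $X$ lie as close as we like to $[\Delta_-,\Delta_+]$ for small $\eps$, while $\psi$ moves by $O(\eps)$. For $K<\Delta_-$ it follows that $\psi\to\infty$ on every trajectory. For $K>\Delta_+$, the phase difference is pushed down near $\pi/2$ and up near $-\pi/2$ modulo $2\pi$, so every trajectory is locked.

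\section*{V. Concluding remarks}

\subsection*{Summary}
The phase-locked trajectories of $n$ weakly coupled chaotic oscillators lie in chaotic saddles that contain dense periodic orbits of $n$ different unstable dimensions. Whether these saddles reach zero coupling is decided, for almost all speeds, by the overlap of the frequency intervals. For two phase-coherent oscillators, one locking orbit and one slipping orbit suffice.

\subsection*{Discussion}
We do not estimate $\eps_0$, and in Section III we detune the oscillators through their time scales. So the particular parameter values of Ref.~\cite{kato} are not certified. That paper reports one to three positive finite-time exponents for two R\"ossler oscillators. In our weak-coupling regime the periodic orbits of $X$ have exactly two or three unstable directions.

The set $X$ is an attractor when the oscillators have hyperbolic attractors. For the Lorenz and R\"ossler models it continues a product of horseshoes, and we do not prove that the surrounding attracting set is transitive. The shell model has no evident splitting into weakly coupled oscillators, and a proof for it remains open.

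\section*{Appendix}

\subsection*{I. Phase reduction}

For $s\in\R^n$ put $\Phi^sp=(\varphi_i^{s_i}p_i)_i$. The orbits of this action, called \emph{leaves}, laminate $\Lambda$. The uncoupled flow translates $s$ along each leaf and is hyperbolic transversally. Since each factor is expansive and has local product structure, the lamination is plaque expansive and has local product structure. The persistence theory of normally hyperbolic laminations~\cite[\S\S6--7A]{hps} gives the following for small $\eps$, with uniform constants.
\begin{itemize}
\item There is a homeomorphism $p\mapsto p+w(p)$ from $\Lambda$ onto $X$ that takes leaves to invariant manifolds, again called leaves. We normalize it by $Z_iw_i=0$. The function $w$ and its first derivatives along leaves tend uniformly to zero with $\eps$.
\item The strong stable and unstable fibers $W^{ss}$ and $W^{uu}$ contract like $e^{-\lambda|t|}$ in forward and backward time, respectively, and $\dim W^{uu}=u$.
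\item (Product structure.) If $z,z'\in X$ are at small distance $d$, then $W^{uu}_{\rm loc}(z)$ meets the union of the local strong stable fibers of the local leaf of $z'$ in one point. This point lies in $X$, within $O(d)$ of $z$, and depends continuously on $(z,z',\eps)$.
\end{itemize}
The tangent spaces of the leaves are also H\"older continuous~\cite{pesin}, with an exponent $\alpha$ and a constant that are uniform in $\eps$.

Along a trajectory, $\dot p_i=v_iF_i(p_i)$. Differentiating $Z_iw_i=0$ gives
\[
v_i=\frac{Z_i\bigl[F_i(p_i+w_i)+\eps G_i(p+w)\bigr]}{1+Z_i\,DF_i(p_i)\,w_i}.
\]
Then $dw_i/ds_i=DF_i\,w_i+O(|w|^2+\eps)$, so hyperbolicity gives $w=O(\eps)$. Hence $v_i=1+\eps g_i+o(\eps)$, also after one differentiation along the leaf. In the leaf coordinates $\tau=s_n$ and $\theta_i=s_i-s_n$ we obtain
\begin{equation}\label{eq:red}
\frac{d\theta}{d\tau}=\eps b+o(\eps),\qquad \frac{dM}{d\tau}=\eps\bigl(J+o(1)\bigr)M .
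\end{equation}
The \emph{phase matrix} $M$ of a trajectory segment is the derivative of the final $\theta$ with respect to the initial one. It represents the linearized flow on the bundle $N$ of leaf directions normal to the flow. Since $\dim N=m$, a periodic orbit has between $u$ and $u+m$ unstable directions.

Gronwall's inequality and the uniform continuity of $J$ give a \emph{comparison principle}. Fix $\Theta$. If two segments of duration at most $\Theta/\eps$ stay within distance $d$, their phase matrices differ by an amount that tends to zero as $d,\eps\to0$.

We write $\hat X$ and $\hat\Lambda$ for the covers on which $\psi$ is single valued.

\subsection*{II. Exact stagger-and-step}

A \emph{move} from $z\in\hat X$ consists of a stagger of size $O(\delta)$ to a point of $W^{uu}(z)\cap\hat X$, followed by a step along the flow for a time at least $1$. The constants in $O(\delta)$ are independent of $\delta$ and $\eps$. A \emph{path} is a finite or infinite sequence of moves. Its phase matrix is the product of those of its steps. Backward paths use $W^{ss}$.

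Every path is followed within $O(\delta)$ by a true trajectory that starts on the strong unstable fiber of the initial point. To see this, continue the $j$th step backward in time and let $j$ increase. A stagger at time $t_j$ changes the position at time $t<t_j$ by $O(\delta e^{-\lambda(t_j-t)})$, and these changes sum to $O(\delta)$. The comparison principle applies to a path and its true trajectory.

Fix a point $z_*\in\hat\Lambda$ and a margin $\rho>0$. Let $\mathcal B$ be the set of points of $\hat X$ within $\delta$ of $z_*$. Let $D_k$ be the diagonal matrix with $k$ entries $2$ followed by $m-k$ entries $1/2$. We assume the following in both time directions.
\begin{itemize}
\item[(C1)] Let $D$ be $D_k^{\pm1}$ or a rotation. There is $\Theta$, depending only on $D$, with this property. For every $\eta>0$, every small $\delta$, and then every small $\eps$, each point of $\mathcal B$ starts a path of duration at most $\Theta/\eps$ that ends in $\mathcal B$ and has phase matrix within $\eta$ of $D$.
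\end{itemize}
We call such a path a \emph{$D$-block}.

\begin{lemma}\label{lem:close}
One can fix $\eta$, finitely many $D$, and $\delta$, so that the following holds for all small $\eps$. Let $Q\subset Q'\subset\hat X$, with $Q$ compact and $Q'$ open and bounded. Assume, in both time directions:
\begin{itemize}
\item[(C2)] The $\rho$-neighborhoods of the blocks lie in $Q$. Each point within $\rho$ of $Q$ starts a path to $\mathcal B$ whose $\rho$-neighborhood lies in $Q'$.
\end{itemize}
Let $\mathcal O$ be the union of the trajectories that lie in $Q'$ at all times and in $Q$ for all large $|t|$. Then $\overline{\mathcal O}$ projects to a fully hetero-chaotic set. The same statement holds in $X$ itself with $Q=Q'=X$.
\end{lemma}

\begin{proof}
\emph{Constants.} Fix $k$ and write $\theta=(\theta^+,\theta^-)\in\R^k\times\R^{m-k}$, with $|\theta|=\max(|\theta^+|,|\theta^-|)$. Choose $\eta$ so small that matrices within $5\eta$ of $D_k$ satisfy the cone criterion for hyperbolicity, with unstable cone $|\theta^-|\le|\theta^+|$, and so that the graphs in Step 2 have Lipschitz constant at most $1/4$. Choose a finite $\eta$-dense set of rotations. This fixes $\Theta$.

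Next choose $r$ so small that two trajectories starting within $r$ on one leaf remain within $\rho/2$ for the time $\Theta/\eps$ and have phase matrices within $\eta$ of each other. This is possible by Eq.~\eqref{eq:red}. Finally choose $\delta\ll r$, and then $\eps$, so that all errors below that come from $O(\delta)$ displacements are much smaller than $\eta$. Backward blocks are chosen so that their matrices, read forward, are within $\eta$ of $D_k$.

Call a trajectory \emph{regular} if it stays within $O(\delta)$ of the blocks and can be cut into pieces of duration at most $\Theta/\eps$, with ends within $O(\delta)$ of $z_*$ and phase matrices within $2\eta$ of $D_k$. This property passes to limits. Regular trajectories are uniformly hyperbolic with $u+k$ unstable directions.

\emph{Step 1: every $z\in\mathcal O$ is approximated by a hyperbolic trajectory $y\subset\mathcal O$ with regular ends.}
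Take $t_0$ large. From $z(-t_0)$ follow a backward path to $\mathcal B$, and then infinitely many backward blocks. At time $t_0$ the resulting true trajectory is within $\rho$ of $Q$. From there follow a forward path to $\mathcal B$. This gives a true trajectory $\bar y$ with a regular past and with $\bar y(t_1)\in\mathcal B$ for some $t_1$.

The vectors of $N$ at $\bar y(t_1)$ that decay backward form a $k$-plane $E$. Append a rotation block that takes $E$ close to $\R^k\times0$, and then infinitely many $D_k$-blocks. Call the true trajectory $y$.

These last staggers also change the past, so we must check that they hardly move $E$. Let $M_t$ and $\bar M_t$ be the linearized flows on $N$ along $y$ and $\bar y$ over $[t_1-t,t_1]$. Let $\Pi_t$ be the orthogonal projection from $N$ at $\bar y(t_1-t)$ to $N$ at $y(t_1-t)$. By H\"older continuity and Eq.~\eqref{eq:red}, the maps $M_t\Pi_t\bar M_t^{-1}$ at consecutive integers $t$ differ by
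\[
O\bigl(e^{C\eps t}(\delta e^{-\lambda t})^\alpha\bigr).
\]
They converge to a map within $O(\delta^\alpha)+o(1)$ of the identity in the $\theta$ coordinates. This is the unstable holonomy of Ref.~\cite{bgv}. The same limits at earlier times are uniformly bounded and intertwine the two linearized flows. So the holonomy maps $E$ onto the backward-decaying plane of $y$.

After the rotation block this plane lies in the unstable cone, and it is therefore transverse to the forward-decaying plane. Thus the closure of $y$ is a hyperbolic set with $u+k$ unstable directions.

As $t_0\to\infty$, $y$ converges to $z$ on bounded time intervals, which include all times at which $z\notin Q$. At other times $y$ is within $O(\delta)$ of $Q$ or of a path from (C2). Hence $y\subset\mathcal O$ for large $t_0$.

\emph{Step 2: any two regular trajectories are joined by a hyperbolic trajectory in $Q$.}
Let $p$ be a cut point of the first and $p'$ a cut point of the second. On each leaf, center $\theta$ at the given trajectory. The maps between the sections $\tau=\text{const}$ through successive cut points fix $0$ and have derivatives within $3\eta$ of $D_k$ on $|\theta|\le r$. The Hadamard--Perron theorem gives an unstable graph $\theta^-=\chi(\theta^+)$ at $p$ and a stable graph $\theta^+=\chi'(\theta^-)$ at $p'$. Both pass through $0$ and have radius $r$.

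The points $p$ and $p'$ are $O(\delta)$ apart. By the product structure, the strong unstable fiber of the point $\theta$ near $p$ meets a strong stable fiber of the trajectory through a point $H(\theta)$ near $p'$. Here $H$ is continuous and $|H(\theta)-\theta|=O(\delta)$. Evaluate $H=(H^+,H^-)$ at $(\theta^+,\chi(\theta^+))$. The map
\[
\theta^+\mapsto\theta^+-H^++\chi'(H^-)
\]
sends the ball of radius $r/2$ into the ball of radius $r/32+O(\delta)$. By Brouwer's theorem it has a fixed point, at which $H$ lies on the stable graph.

The corresponding intersection of fibers is backward asymptotic to the first trajectory and forward asymptotic to the second. Its trajectory stays within $\rho$ of the blocks. Its pieces have phase matrices within $5\eta$ of $D_k$, so it is hyperbolic.

\emph{Step 3: closing.}
Given $z_1,z_2\in\mathcal O$, take $y_1,y_2$ from Step 1. Their limit sets are chain transitive and consist of regular trajectories. By Step 2, join the forward limit set of $y_1$ to the backward limit set of $y_2$, and that of $y_2$ to that of $y_1$. The union is a compact, chain transitive hyperbolic set in $Q'$. The shadowing lemma gives a hyperbolic periodic orbit in $Q'$, with $u+k$ unstable directions, that passes as close as we like to $z_1$ and $z_2$.

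This orbit lies in $\overline{\mathcal O}$. Indeed, consider pseudo-trajectories that begin and end in the limit sets, which are interior to $Q$, and repeat the same periodic pseudo-trajectory many times in between. Their shadows lie in $\mathcal O$, and by expansivity they accumulate on the periodic orbit.

So for every $k$, any two nonempty open subsets of $\overline{\mathcal O}$ are visited by one such orbit. Baire's theorem then gives a dense forward trajectory.
\end{proof}

\subsection*{III. Proof of Theorem~\ref{th:main}}

We verify (C1) and (C2), with $\psi(z_*)=0$. Conditions (H1) and (H2) are unchanged by time reversal, so we treat forward time only.

\emph{Links.} We first show that at $\eps=0$ one move leads from any $z\in\hat\Lambda$ to within $\delta/2$ of any $z'\in\hat\Lambda$ (compare~\cite{nitica}). In $\Lambda_i$ choose three trajectories. The first starts on the strong unstable fiber of $z_i$, close to $z_i$, and converges to $\gamma_i^-$. The second goes from $\gamma_i^-$ to $\gamma_i^+$. The third leaves $\gamma_i^+$ and passes close to $z_i'$.

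Glue them with $a_i^\pm$ rounds of $\gamma_i^\pm$. As $a_i^\pm\to\infty$, the staggers needed for gluing tend to zero, and the duration is $t_i+a_i^-T_i^-+a_i^+T_i^++o(1)$ with $t_i$ fixed. The endpoint lies on the sheet of $z'$ if
\[
a_i^-q_i^-+a_i^+q_i^+=j+j_i\qquad(i=1,\dots,n),
\]
where the integers $j_i$ are fixed and $j$ is arbitrary.

By coprimality, the durations belonging to the integer solutions form an arithmetic progression with difference $\ell_i$. The flow $T\mapsto(T/\ell_i)_i$ on the $n$-torus is minimal by (H1). Hence, for any prescribed accuracy, some $T=2\pi j/\Omega+O(1)$ is that close to all $n$ progressions, with $O(1)$ uniform in $j$. Since $\Omega$ lies strictly between the frequencies of $\gamma_i^\pm$, the corresponding $a_i^\pm$ tend to $+\infty$ with $j$. This proves the claim.

Pairs with $|\psi(z)-\psi(z')|\le4\pi n$ form a compact set modulo deck translations. By the product structure, each move just constructed persists for nearby pairs and small $\eps$. So there is $T_\delta$ such that, for small $\eps$, any such pair is joined with accuracy $\delta$ by a move of duration at most $T_\delta$. We call it a \emph{link}. Successive links, with targets whose values of $\psi$ lie on a straight segment to $0$, lead from any $z$ to $\mathcal B$ inside $|\psi|\le|\psi(z)|+O(T_\delta)$.

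\emph{Cycles.} The pairs $(\int J\,d\mu,\int\dot\psi\,d\mu)$ for the uncoupled flow form a compact convex set $\mathcal R$. A product measure is invariant under each $\varphi_j^t$ separately, so it has $\int J\,d\mu=0$. By (H1), product measures realize all small values of $\int\dot\psi\,d\mu$. Mixing with them shows that each element of $V$ has a positive multiple $A$ with $(A,0)\in\mathcal R$.

Write $(A,0)$ as a finite convex combination, with weights $\beta_l$, of the averages of ergodic measures $\mu_l$. Starting in $\mathcal B$, do the following for each $l$. Link to a typical point of $\mu_l$, stagger onto a strong stable fiber of its leaf, and step for the time $\beta_lT$. At $\eps=0$ this step stays within $O(\delta)$ of the typical trajectory, because the motion on leaves is a translation. The same holds for fixed $T$ and small $\eps$. At the end $|\psi|=o(T)$, so $o(T)$ links lead back to $\mathcal B$.

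This \emph{cycle} has duration $T+o(T)$. By Eq.~\eqref{eq:red}, its phase matrix is $\mathrm{Id}+\eps T(A+e)$. The error $e$ is uniformly as small as we like if we take $\delta$ small, then $T$ large, and then $\eps$ small. Thus $\lfloor t/(\eps T)\rfloor$ cycles have phase matrix close to $e^{tA}$ and duration at most $2t/\eps$.

Since $V$ generates $\gl(m,\R)$, every matrix of positive determinant is a finite product of such exponentials. This proves (C1).

\emph{Conclusion.} Every cycle starts in $\mathcal B$ and has a duration bounded independently of $\eps$. So $\psi$ is bounded on all blocks, independently of $\eps$. For large $B_0$ and any $B\ge B_0$, (C2) therefore holds with
\[
Q=\{|\psi|\le B\},\qquad Q'=\{|\psi|<B+B_0\}.
\]
It also holds with $Q=Q'=X$. Lemma~\ref{lem:close} gives $S$ and the statement about $X$. An infinite path of links gives a trajectory with unbounded $\psi$, so $L_{B+B_0}\ne X$.

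Once the constants of Lemma~\ref{lem:close} are fixed, the links and cycles use only finitely many uncoupled segments of finite length. These persist for nearby $(F,G)$, and $J$ and the constants of Appendix I vary continuously. So $\eps_0$ and $B_0$ are locally uniform.

Finally, suppose locked trajectories exist for a sequence $\eps\to0$. They give invariant measures with $\int\dot\psi\,d\mu=0$. A limit of these is invariant for the uncoupled flow on $\Lambda$, and its marginals have one common frequency. Hence $\bigcap_iI_i\neq\emptyset$. \qed

\subsection*{IV. Proof of Theorem~\ref{th:diff}}

We prove (H1) and (H2) for almost every $\omega\in\mathcal W$. Openness then follows from Theorem~\ref{th:main}.

Since the return map is mixing, $\Lambda_i$ has closed orbits with every large number of turns and with frequency near either end of $I_i$. So coprime pairs $\gamma_i^\pm$ exist. The speeds multiply $1/\ell_i$ by $\omega_i$, and there are countably many choices of orbits. Hence (H1) holds almost everywhere in $\mathcal W$.

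\emph{One edge.} Take an edge, say $\{1,2\}$, and a closed orbit $\gamma\subset\Lambda_2$ with unit-speed time coordinate $\vartheta$. Let $\mu$ be the product of an invariant measure on $\Lambda_1\times\gamma$ with invariant measures on the other factors.

For $i\ne j$ we have $\partial_jg_i=c_{ij}(\omega_j/\omega_i)R_iY_j'$. Its average vanishes when the factors $i,j$ are independent. The averaged $n\times n$ matrix $(\partial_jg_i)$ has zero row sums, because $\sum_j\partial_j$ is the time derivative. It induces $\int J\,d\mu$ on $\R^n/\R(1,\dots,1)$. With $E_{ij}=e_i(e_j-e_i)^{\mathsf T}$, an integration by parts in time shows that this matrix is
\[
-c_{12}\Bigl(\int R_1'Y_2\,d\mu\Bigr)E_{12}-c_{21}\Bigl(\int Y_1R_2'\,d\mu\Bigr)E_{21}.
\]
Shifting $\mu$ along $\gamma$ gives a continuous closed curve of such matrices with zero mean. The convex cone generated by such a curve is its linear span. So we may take for $V$ the span of all these curves, over all edges.

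The complexification $V_\C$ contains the Fourier coefficients of each curve. Let $y_\kappa$ and $r_\kappa$ be the coefficients of $e^{i\kappa\vartheta}$, $\kappa\neq0$, in $Y_2$ and $R_2'$ on $\gamma$. Put $\langle h\rangle=\int h(p_1)e^{i\kappa\vartheta}d\mu$. Then
\begin{equation}\label{eq:four}
c_{12}\,y_\kappa\langle R_1'\rangle E_{12}+c_{21}\,r_\kappa\langle Y_1\rangle E_{21}\in V_\C .
\end{equation}

\emph{Choice of measures.} Fix a closed orbit in $\Lambda_1$, of period $T$. By (N2), the trajectories along which neither $R_1$ nor $Y_1$ is $T$-periodic form an open dense set. So some homoclinic trajectory $q(t)$ of the closed orbit is of this kind. Since $R_1$ is bounded, $R_1'$ is not $T$-periodic along $q$ either. For $h=R_1'$ and $h=Y_1$ put
\[
\tilde h(\sigma)=\int_{-\infty}^\infty e^{i\sigma t}\bigl[h(q(t+T))-h(q(t))\bigr]dt .
\]
The bracket decays exponentially and is not identically zero. So $\tilde h$ is analytic and not identically zero.

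Let $\varrho=\omega_2/\omega_1$ and $\sigma=\kappa\varrho$, and suppose $\sigma T/2\pi$ is irrational. For large $j$, glue copies of $q$, centered at times $t_l$, with gaps of at least $j$. By choosing the number of rounds of the closed orbit between the copies, we arrange that the gaps are bounded and $|e^{i\sigma t_l}-1|<1/j$. Pair the true trajectory with $\vartheta=\varrho t$, and let $\mu$ be a limit of its time averages.

The function $h\circ\varphi_1^T-h$ is H\"older and vanishes on the closed orbit. The gluing errors are exponentially small in $j$ and decay exponentially away from the gluing times. Hence each copy contributes $\tilde h(\sigma)+o(1)$ as $j\to\infty$, and
\[
(e^{-i\sigma T}-1)\langle h\rangle=\langle h\circ\varphi_1^T-h\rangle=\nu\bigl(\tilde h(\sigma)+o(1)\bigr),
\]
where $\nu>0$ is the number of copies per unit time. Since $V_\C$ is a closed subspace, Eq.~\eqref{eq:four} gives
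\begin{equation}\label{eq:edge}
c_{12}\,y_\kappa\,\widetilde{R_1'}(\kappa\varrho)\,E_{12}+c_{21}\,r_\kappa\,\tilde Y_1(\kappa\varrho)\,E_{21}\in V_\C
\end{equation}
for all $\gamma$ and $\kappa$, and all but countably many $\varrho$.

The pairs $(y_\kappa,r_\kappa)$, over all $\gamma$ and $\kappa$, span $\C^2$. Otherwise one nontrivial combination of $Y_2'$ and $R_2''$ would vanish on all closed orbits, hence on $\Lambda_2$, contrary to (N1).

We claim that $\chi(\varrho)E_{12}+E_{21}\in V_\C$ for all but countably many $\varrho$, with a nonconstant meromorphic function $\chi$. If the ratio of the two coefficients in Eq.~\eqref{eq:edge} is nonconstant for some $(\gamma,\kappa)$, take that ratio. Otherwise, either $\widetilde{R_1'}/\tilde Y_1$ is constant or $y_\kappa r_\kappa=0$ for every pair. In both cases two independent pairs give two different ratios. Then $E_{12},E_{21}\in V_\C$, and we take $\chi(\varrho)=\varrho$.

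\emph{The network.} Choose a spanning tree, and consider the matrices $\chi_eE_{ij}+E_{ji}$ for its edges $e=\{i,j\}$. If all $\chi_e=1$, these are $-v_ev_e^{\mathsf T}$ with $v_e=e_i-e_j$, acting on $(1,\dots,1)^\perp$.

They generate the full matrix algebra. To see this, add the edges one at a time, keeping the subtree connected. Suppose the Lie algebra contains $\gl(W)$, where $W$ is the span of the earlier $v_e$. Write the next vector as $v=v_1+v_2$, with $v_1\in W$ and $v_2\perp W$. Both parts are nonzero. Under the bracket with the projector onto $W$, the components of $vv^{\mathsf T}$ with eigenvalues $\pm1$ are $v_1v_2^{\mathsf T}$ and $v_2v_1^{\mathsf T}$. So both lie in the algebra, and together with $\gl(W)$ they generate $\gl(W\oplus\R v_2)$.

Consequently some determinant of iterated brackets is a nonzero polynomial in the $\chi_e$. The speed ratios $\varrho_e$ on the tree are independent variables, and each $\chi_e(\varrho_e)$ is nonconstant. So the determinant is nonzero for almost every $\omega$. For these $\omega$, $V_\C$ generates $\gl(m,\C)$, which is (H2). \qed

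\subsection*{V. Proof of Theorem~\ref{th:slip}}

Here $m=1$, so we need only blocks with phase matrices $2$ and $1/2$. Write $\Gamma_\pm=\Gamma_{\gamma_\pm}$, and choose $z_*$ with $\psi_*=\psi(z_*)\in I$.

At $\eps=0$ each level set of $\psi$ contains the strong fibers of its points. The flow on it is a suspension of the product of two mixing maps, so it is transitive. By compactness, as in Appendix III, moves of duration at most $T_\delta$ join any two points of a level with accuracy $\delta$. For small $\eps$ they change $\psi$ by $o(1)$ and have phase matrix $1+o(1)$.

Such a move and one further stagger put us on a strong stable fiber of the leaf through $\gamma_+$ or $\gamma_-$, as we prefer. On that leaf, $b$ and $J$ are periodic in $\tau$, with averages $\Gamma_\pm$ and $d\Gamma_\pm/d\psi$. We apply first-order averaging to Eq.~\eqref{eq:red}. The phase difference follows $\dot\psi=\eps\Gamma_\pm(\psi)$ with error $o(1)$ for times $O(1/\eps)$. The passage from $\psi_1$ to $\psi_2$ has phase matrix
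\[
\Gamma_\pm(\psi_2)/\Gamma_\pm(\psi_1)+o(1).
\]
So we can raise $\psi$ anywhere and lower it inside $I$.

Raise $\psi$ from $\psi_*$ to $\psi_1\in I$, and lower it back. Up to $o(1)$, the phase matrix is
\[
\frac{\Gamma_+(\psi_1)\,\Gamma_-(\psi_*)}{\Gamma_+(\psi_*)\,\Gamma_-(\psi_1)} .
\]
This equals $1$ at $\psi_1=\psi_*$ and tends to infinity at the right end of $I$, so it takes the value $2$. Lowering first, to $\psi_1<\psi_*$, and then raising gives the reciprocal expression. This tends to $0$ at the left end of $I$, so it takes the value $1/2$. The turning points do not depend on $\delta$ or $\eps$. This proves (C1) in forward time. In backward time the two leaves exchange roles.

Choose a compact interval $I_1$ that contains $I_0$ and all turning points in its interior, and an open interval $I_2\supset I_1$ with closure in $I$. For small $\rho$, steering $\psi$ directly to $\psi_*$ gives (C2) with $Q=\{\psi\in I_1\}$ and $Q'=\{\psi\in I_2\}$. Lemma~\ref{lem:close} gives $S$.

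In $X$, the leaf through $\gamma_+$ leads from any phase difference to $\psi_*$ modulo $2\pi$, in either time direction. So $X$ is fully hetero-chaotic as well. Trajectories on that leaf slip forever, and hence $S\ne X$. \qed

\end{document}
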